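\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\var}{\operatorname{var}}

\title{Regeneration and Limit Laws for Interval Maps with Critical Points and Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the vector-valued almost sure invariance principle of
Luzzatto and Melbourne for interval maps with critical points and singularities,
with the same error exponent. A slicing argument represents typical orbits
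exactly by independent, identically distributed inverse branches, and no spectral
theory is needed. The proof also gives the central limit theorem without any
condition on the invariant density.
\end{abstract}

\section{Introduction and statement of results}

Birkhoff sums for a chaotic map often obey the same limit laws as sums of
independent random variables. The most direct way to prove this is to find
independent random variables inside the dynamics. Here we do so for the interval
maps with critical points, discontinuities and unbounded derivative introduced by
Ara\'ujo, Luzzatto and Viana~\cite{ALV09}.

The induced map built in~\cite{ALV09} is uniformly expanding, but it need not be
Markov, its images may be arbitrarily short, and its distortion may be unbounded.
The usual Young tower methods, which cover the smaller class of D\'iaz-Ordaz
{\em et al.}~\cite{DHL06}, therefore do not apply to it. Luzzatto and
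Melbourne~\cite{LM13} nevertheless proved a vector-valued almost sure invariance
principle (ASIP). They combine Rychlik's quasicompactness theorem~\cite{Rychlik83}
with a continuity estimate for twisted transfer operators, apply a theorem of
Gou\"ezel~\cite{Gouezel10} to the induced map, and lift the conclusion
using~\cite{DP84,MT04}. Gou\"ezel's theorem in turn converts bounds on
characteristic functions into a coupling with independent blocks, to which a
strong approximation theorem of Zaitsev is applied. We know of no other proof in
this generality.

Our proof keeps only the two ends of this chain: the induced map, and strong
approximation for independent vectors. They are joined by two elementary
estimates, Lemmas~\ref{lem-slice} and~\ref{lem-var}. Apart from textbook facts,
the only result used without proof is Theorem~\ref{thm-GZ}, on sums of i.i.d.\
vectors.

The maps are described in \S\ref{subsec:defs} and the results are stated in
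\S\ref{subsec:limit}. The method and its sources are discussed in
\S\ref{subsec:strategy}.

\subsection{Interval maps with critical points and singularities}
\label{subsec:defs}

Let $I=[0,1]$, with Lebesgue measure $m$, and let $\cC\subset I$ be finite. As
in~\cite{ALV09}, the map $f:I\to I$ is $C^2$ with $f'\ne0$ on $I\setminus\cC$.
A point $c\in\cC$ is counted once for each side from which it can be approached
in $I$. Then $fc$ denotes the limit of $f$ from that side, and $\Delta(c,\delta)$
is the open interval of length $\delta$ adjoining $c$ on that side. Put
$\Delta=\bigcup_c\Delta(c,\delta)$. We write $u\lesssim v$ if $u\le Cv$ for a
constant $C$, and $u\approx v$ if $u\lesssim v\lesssim u$.

\begin{description}
\item[(A1) Orders.] For each $c\in\cC$ there is $\ell=\ell(c)\in(0,\infty)\setminus\{1\}$
such that, on a one-sided neighbourhood of $c$,
\[
|fx-fc|\approx|x-c|^{\ell},\qquad |f'(x)|\approx|x-c|^{\ell-1},\qquad
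|f''(x)|\approx|x-c|^{\ell-2}.
\]
\item[(A2) Expansion.] There is $\kappa>0$, and for each $\delta>0$ there are
$c(\delta),\lambda(\delta)>0$, with the following property. If $n\ge1$ and
$d(f^jx,\cC)>\delta$ for $0\le j<n$, then
$|(f^n)'(x)|\ge c(\delta)e^{\lambda(\delta)n}$. If in addition
$d(f^nx,\cC)\le\delta$, then $|(f^n)'(x)|\ge\kappa$.
\end{description}

Call $c$ {\em critical} if $\ell>1$ and {\em singular} if $\ell<1$. For critical
$c$, set
\[
D_n=|(f^n)'(fc)|,\qquad E_n=D_{n-1}^{1/(2\ell-1)},\qquad d_n=d(f^nc,\cC).
\]
The remaining conditions are imposed at every critical point.
\begin{description}
\item[(A3)] $\sum_{n\ge1}d_n^{-1}E_n^{-1}<\infty$.
\item[(A4$_p$)] $\sum_{n\ge1}n^pE_n^{-1}<\infty$.
\end{description}
In place of (A3), the paper~\cite{LM13} uses the condition
\begin{description}
\item[(A3$_\epsilon$)] $\sum_{n\ge1}n^\epsilon d_n^{-1}\log(d_n^{-1})E_n^{-1}<\infty$.
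\end{description}
Since $u\le e+u\log u$ for $u\ge1$, conditions (A3$_\epsilon$) and (A4$_p$) imply
(A3) for any $\epsilon,p\ge0$.

Throughout, $\mu$ is any ergodic, absolutely continuous, $f$-invariant
probability measure. Such measures exist under the hypotheses of our theorems;
see~\cite{ALV09} or Remark~\ref{rmk-exist}.

\subsection{Statement of results: Statistical limit laws}
\label{subsec:limit}

Let $\phi:I\to\R^d$ have bounded variation and satisfy $\int\phi\,d\mu=0$. We
regard $\phi_n=\sum_{j<n}\phi\circ f^j$ as a random process on $(I,\mu)$. Brownian
motions are centred and may have a singular covariance matrix.

\begin{defn}
The {\em ASIP with exponent $\lambda$} holds if some probability space carries a
process $(\phi_n^*)$ with the law of $(\phi_n)$, and a Brownian motion $W$ in
$\R^d$, such that $\phi_n^*=W(n)+O(n^\lambda)$ almost surely.
\end{defn}

\begin{thm}\label{thm-ASIP}
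Assume (A1), (A2), (A3) and (A4$_p$) with $p>2$. Then the ASIP holds with every
exponent $\lambda>p/(4p-4)$.
\end{thm}

This contains the main theorem of Luzzatto and Melbourne~\cite[Theorem~1.3]{LM13},
where (A3$_\epsilon$) is assumed for some $\epsilon>0$. At $p=2$ we obtain the
central limit theorem (CLT) in its functional form.

\begin{thm}\label{thm-CLT}
Assume (A1), (A2), (A3) and (A4$_2$). Then the polygonal path taking the value
$n^{-1/2}\phi_j$ at time $j/n$ converges in law in $C([0,1],\R^d)$ to a Brownian
motion. In particular, $n^{-1/2}\phi_n$ converges in law to a centred Gaussian
vector.
\end{thm}

In~\cite[Theorem~1.4]{LM13} this is proved under (A3$_1$) and the further
hypothesis $h^{-1}\in L^1(m)$, where $h$ is the invariant density of the induced
map. The separate results of~\cite{LM13} on decay of correlations and large
deviations are not treated here.

\subsection{Strategy of the proofs}
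\label{subsec:strategy}

Let $F$ be the induced map. If $x$ is uniformly distributed on an interval, then
distortion prevents $Fx$ from being uniform. But suppose that we draw a height
$s$ uniformly from $(0,1/|F'(x)|)$, and reveal $s$ together with the component of
$\{1/|F'|>s\}$ containing $x$. The conditional density of $x$ becomes
proportional to $|F'|$, so $Fx$ is {\em exactly uniform} on an interval. Repeating
this gives a Markov chain of intervals. Bounded variation of $1/|F'|$ forces the
chain to return quickly to a fixed interval $K$, and at each return the process
starts afresh.

Orbits are thus generated by i.i.d.\ inverse branches $K\to K$. The Birkhoff sums
are within a small error of a reverse martingale. Resampling one point of $K$ at
the end of each block of times makes the blocks exactly independent, at a bounded
cost in variance per block. No gaps between blocks and no mixing assumption are
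needed.

The closest earlier work is that of Zweim\"uller~\cite{Z09} and
Korepanov~\cite{K18a,K18b}, who obtain such regenerative structures when the
induced map is Gibbs--Markov; in~\cite{K18b} this leads to a scalar ASIP. Tracking
the reciprocal length of an interval is the idea of the growth lemma for standard
pairs~\cite{CM06}. Eslami~\cite{Eslami} stops standard pairs on a finite family of
sets, for maps with bounded distortion. The auxiliary height is borrowed from
slice sampling~\cite{Neal03}, and the martingale decomposition is
Gordin's~\cite{Gordin69}. Resampling remote coordinates is a familiar device for
functions of i.i.d.\ sequences, see~\cite{BLW14}. The dyadic blocks, and the
balance that produces $p/(4p-4)$, follow~\cite{Gouezel10}. To our knowledge, the
use of slicing to obtain regeneration from bounded variation alone is new.

Section~\ref{sec-ALV} recalls the induced map, and Section~\ref{sec-regen}
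constructs the independent branches. Limit theorems along the regeneration times
are proved in Section~\ref{sec-ind} and transferred to $f$ in
Section~\ref{sec-orig}.

\section{The induced map of~\cite{ALV09}}
\label{sec-ALV}

For a function $v$ on an interval $J$, let $\|v\|_J=\sup_J|v|+\var_Jv$. This norm
is submultiplicative and does not increase under a monotone change of variable.
From now on we assume (A1), (A2), (A3) and (A4$_p$) with $p\ge2$. They are used
only through the next result. The construction is that of~\cite{ALV09}. We include
the proof because that paper states its theorem under the stronger
condition~(A3$_1$).

\begin{prop}\label{prop-induce}
There are a countable partition $\alpha$ of $I$ (mod $0$) into open intervals and
a function $\tau:\alpha\to\Z^+$ such that $f^j$ is a $C^2$ diffeomorphism on each
$a\in\alpha$ for $j\le\tau(a)$, and such that $F=f^\tau$ and $g=1/|F'|$ satisfy
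\[
g\le\tfrac1{12},\qquad \sum_{a\in\alpha}\tau(a)^p\|g\|_a<\infty .
\]
\end{prop}

\begin{proof}
We first define a binding period $b$ on $\Delta$. In this step, implied constants
are independent of $n$ and of the small number $\delta$.

Let $c$ be critical and put $\varepsilon_n=\min\{d_n/2,E_n^{-1}\}$. By (A3),
$\varepsilon_n\approx E_n^{-1}$ and $\sum\varepsilon_n/d_n<\infty$. Define
\[
U_0=\Delta(c,\delta),\qquad U_n=\{x\in U_{n-1}:|f^nx-f^nc|\le\varepsilon_n\}.
\]
The set $f^jU_j$ has distance at least $d_j/2$ from $\cC$. So by induction
$U_{n-1}$ is an interval with endpoint $c$ on which $f^n$ is a diffeomorphism.
By (A1), $|f''/f'|\lesssim1/d(\cdot,\cC)$, so the variation of
$\log|(f^{n-1})'\circ f|$ on $U_{n-1}$ is
$\lesssim\sum_j\varepsilon_j/d_j\lesssim1$. Hence
\[
\|1/(f^{n-1})'\circ f\|_{U_{n-1}}\lesssim D_{n-1}^{-1},\qquad
|f^nx-f^nc|\approx D_{n-1}|x-c|^\ell\quad\text{on }U_{n-1}.
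\]
As $D_n\to\infty$, the intervals $A_n=U_{n-1}\setminus U_n$ cover
$\Delta(c,\delta)$. Set $b=n$ on $A_n$. For $x\in A_n$ we have
$D_{n-1}|x-c|^\ell\gtrsim E_n^{-1}$, that is, $|x-c|\gtrsim E_n^{-2}$. Since
$|1/f'|\lesssim|x-c|^{1-\ell}$ and $|(1/f')'|\lesssim|x-c|^{-\ell}$, it follows
that $\|1/f'\|_{A_n}\lesssim E_n^{2\ell-2}$. Thus, whenever $A_n$ is nonempty,
\begin{equation}\label{eq-bind}
\|1/(f^n)'\|_{A_n}\lesssim E_n^{2\ell-2}D_{n-1}^{-1}=E_n^{-1}\lesssim\delta^{1/2}.
\end{equation}
For singular $c$, set $b=1$ on $\Delta(c,\delta)$; here
$\|1/f'\|_{\Delta(c,\delta)}\lesssim\delta^{1-\ell}$.

Fix $\delta$ so small that the intervals $\Delta(c,\delta)$ are disjoint and
$|(f^b)'|\ge12\max\{1,\kappa^{-1}\}$ on $\Delta$. Then fix $q\ge1$ with
$c(\delta)e^{\lambda(\delta)q}\ge12$. Let $r(x)$ be the least $j\ge0$ with
$f^jx\in\Delta$, or $q$ if this is smaller. Put $\tau=q$ where $r=q$, and
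$\tau=r+b\circ f^r$ elsewhere.

Remove the finitely many points $x$ with $f^jx\in\partial\Delta$ for some $j<q$.
This leaves finitely many intervals. On each of them $r$ is constant, $f^r$ is a
diffeomorphism, and $1/(f^r)'$ has finite norm. Subdivide those with $r<q$
according to the value of $b\circ f^r$, and take interiors to obtain $\alpha$.
By (A2), $|F'|\ge12$. For each critical $c$ and each $n$, boundedly many
$a\in\alpha$ have $r<q$ and $f^ra\subset A_n$. These satisfy $\tau(a)\le q+n$ and,
by~\eqref{eq-bind}, $\|g\|_a\lesssim E_n^{-1}$. Only finitely many other elements
remain, so (A4$_p$) gives the summability.
\end{proof}

Since $m(a)\le\sup_ag$, we have $\tau\in L^p(m)$. We set $g=0$ off
$\bigcup_{a\in\alpha}a$.

\section{Regeneration for the induced map}
\label{sec-regen}

A {\em branch} over an open interval $K$ is a $C^1$ map $\psi:K\to K$, given
together with a {\em time} $T=T(\psi)\ge1$, such that
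\[
f^T\circ\psi=\mathrm{id},\qquad |\psi'|\le\tfrac12,\qquad
f^j\circ\psi\ \text{is monotone for }0\le j<T.
\]

\begin{prop}\label{prop-regen}
There are an open interval $K\subset I$ and i.i.d.\ random branches
$\psi_0,\psi_1,\dots$ over $K$, with countably many possible values and with times
$T_k\in L^p$, such that the following hold.
\begin{itemize}
\item[(a)] The point $y_k$ to which the intervals
$\psi_k\psi_{k+1}\cdots\psi_{k+n}K$ shrink is uniformly distributed on $K$, and
$y_k=\psi_ky_{k+1}$ almost surely.
\item[(b)] With $\bar T=\E T_0$, we have
$\mu=\bar T^{-1}\,\E\sum_{j<T_0}\delta_{f^jy_0}$.
\end{itemize}
\end{prop}

Note that $y_{k+1}$ is independent of $\psi_0,\dots,\psi_k$. Writing
$t_k=T_0+\dots+T_{k-1}$, we have $f^{t_k}y_0=y_k$.

\subsection{A Markov chain of intervals}

Partition $I$ (mod $0$) into finitely many open intervals, called {\em cells},
such that $\sum_a\|g\|_{a\cap J}\le\frac14$ for each cell $J$. To do this, choose
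a finite set $\alpha_0\subset\alpha$ with
$\sum_{a\notin\alpha_0}\|g\|_a\le\frac1{12}$. Arrange that each cell $J$ meets at
most one $a\in\alpha_0$, with $\var_{a\cap J}g\le\frac1{12}$, and recall that
$g\le\frac1{12}$.

Let $J$ be an open subinterval of a cell, and let $N_J(s)$ be the number of
components of $J\cap\{g>s\}$. Each component lies in one $a\in\alpha$. Within
$a\cap J$ there is no component if $s\ge\sup_{a\cap J}g$, and all components but
at most one have a left endpoint in $a\cap J$ at which $g=s$. Banach's indicatrix
formula $\int\#\{x\in a\cap J:g(x)=s\}\,ds=\var_{a\cap J}g$ therefore gives
\begin{equation}\label{eq-count}
\int_0^\infty N_J(s)\,ds\le\sum_a\|g\|_{a\cap J}\le\tfrac14 .
\end{equation}

Start with a cell $J_0$ and a point $x_0$ uniform on $J_0$. Given $x_n\in J_n$,
draw $s_n$ uniformly from $(0,g(x_n))$. Let $B_n$ be the component of
$J_n\cap\{g>s_n\}$ containing $x_n$, and put
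\[
x_{n+1}=Fx_n,\qquad J_{n+1}=FB_n\cap(\text{the cell containing }x_{n+1}).
\]
Let $\cF_n$ be the $\sigma$-algebra generated by $(s_i,B_i,J_{i+1})$, $i<n$.

\begin{lemma}\label{lem-slice}
Given $\cF_n$, the point $x_n$ is uniform on $J_n$, and
\[
\E\bigl[\,|J_{n+1}|^{-1}1_{\{J_{n+1}\text{ is not a cell}\}}\bigm|\cF_n\bigr]
\le\tfrac12|J_n|^{-1}.
\]
\end{lemma}

\begin{proof}
Condition on $\cF_n$ and assume inductively that $x_n$ is uniform on $J_n$. Then
$(x_n,s_n)$ has density $|F'(x)|/|J_n|$ on $\{x\in J_n,\ 0<s<g(x)\}$. For fixed
$s$, consider the pairs $(B,J')$ in which $B$ is a component of $J_n\cap\{g>s\}$
and $J'$ is a nonempty intersection of $FB$ with a cell. The substitution $x'=Fx$
on $B$ cancels the factor $|F'|$. So $(s_n,B_n,J_{n+1},x_{n+1})$ has law
\[
|J_n|^{-1}\,ds\times(\text{counting measure on the pairs }(B,J'))
\times1_{J'}(x')\,dx' .
\]
Hence $x_{n+1}$ is uniform on $J_{n+1}$ given $\cF_{n+1}$. Each interval $FB$
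yields at most two intervals $J'$ that are not cells. The expectation in the
statement is thus at most $2|J_n|^{-1}\int N_{J_n}(s)\,ds$, and
\eqref{eq-count} applies.
\end{proof}

\subsection{Independent branches}

\begin{proof}[Proof of Proposition~\ref{prop-regen}]
Let $R$ be the first $n\ge1$ for which $J_n$ is a cell. By Lemma~\ref{lem-slice},
$\E[1_{\{R>n\}}|J_n|^{-1}]\le2^{-n}|J_0|^{-1}$, and so
\[
\E\bigl[1_{\{R>n\}}\tau(x_n)^p\bigr]
=\E\Bigl[1_{\{R>n\}}|J_n|^{-1}\int_{J_n}\tau^p\,dm\Bigr]\lesssim2^{-n}.
\]
Thus $R<\infty$ almost surely. By Minkowski's inequality, the duration
$\sum_{n<R}\tau(x_n)$ of this {\em excursion} is bounded in $L^p$, uniformly in
the cell $J_0$. Given $\cF_R$, the point $x_R$ is uniform on the cell $J_R$, so
the construction restarts. In particular, the successive cells visited form a
finite Markov chain.

{\em Choice of $K$.} Let $G$ be the set of points whose Birkhoff averages converge
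to $\int v\,d\mu$ for all $v\in C(I)$. Then $fG\subset G$, and $m(G)>0$ because
$\mu(G)=1$. Start in a cell that meets $G$ in positive measure. With positive
probability all the $x_n$ lie in $G$. Almost surely the chain reaches a recurrent
cell, and when it first does so, $x_n$ is conditionally uniform on that cell.
Hence some recurrent cell $K$ has $m(K\cap G)>0$.

{\em The branches.} Now start at $J_0=K$, and let $S$ be the first $n\ge1$ with
$J_n=K$. The number $\nu$ of excursions up to time $S$ has exponential tails,
since it is a return time for a finite chain. Conditioning at the start of each
excursion, we see that $T=\sum_{n<S}\tau(x_n)$ has $L^p$ norm
$\lesssim\sum_{i\ge0}\Prob(\nu>i)^{1/p}<\infty$. Since $J_{n+1}\subset FB_n$ and
$B_n\subset J_n$, the map
\[
\psi=(F|_{B_0})^{-1}\circ\dots\circ(F|_{B_{S-1}})^{-1}:K\to K
\]
is a branch with time $T$. It is determined by a finite word in $\alpha$ and is
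$\cF_S$-measurable. So $x_S$ is uniform on $K$ and independent of $\psi$, while
$\psi x_S=x_0$ is also uniform on $K$.

Take i.i.d.\ copies $\psi_k$ of $\psi$, and an independent point $z$ uniform on
$K$. By the previous sentence and induction, $\psi_k\cdots\psi_{k+n}z$ is uniform
on $K$. Letting $n\to\infty$ proves (a).

Finally, let $v\in C(I)$. The ergodic theorem for the shift on $(\psi_k)$ gives
\[
\frac1{t_k}\sum_{j<t_k}v(f^jy_0)
=\frac{\sum_{i<k}\sum_{j<T_i}v(f^jy_i)}{\sum_{i<k}T_i}
\longrightarrow\frac1{\bar T}\,\E\sum_{j<T_0}v(f^jy_0)\quad\text{a.s.}
\]
As $\Prob(y_0\in G)>0$, this constant equals $\int v\,d\mu$. This proves (b).
\end{proof}

\begin{rmk}\label{rmk-exist}
For any recurrent cell $K$, the formula in (b) defines an absolutely continuous
probability measure. It is invariant because $y_0$ and $f^{T_0}y_0$ have the same
law. It is ergodic because, for an invariant set $A$, the variable $1_A(y_0)$ is a
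shift-invariant function of $(\psi_k)$. So measures $\mu$ as in
\S\ref{subsec:defs} exist.
\end{rmk}

\section{Limit theorems along the regeneration times}
\label{sec-ind}

We write $|\cdot|_q$ for the $L^q$ norm of a random variable. The next estimate
takes the place of a spectral gap.

\begin{lemma}\label{lem-var}
If $v:K\to\R^d$ has bounded variation, then for all $n\ge0$,
\[
\E\var_K(v\circ\psi_0\cdots\psi_{n-1})\le2^{1-n}\var_Kv .
\]
\end{lemma}

\begin{proof}
The open interval $K_n=\psi_0\cdots\psi_{n-1}K$ has length at most $2^{-n}|K|$ and
contains the uniform point $y_0$. So $\Prob(s\in K_n)\le2^{1-n}$ for each $s$. Let
$V$ be the Stieltjes measure of $s\mapsto\var_{K\cap(-\infty,s]}v$, so that
$V(J)=\var_Jv$ for open intervals $J\subset K$. The left-hand side in the
statement is $\E V(K_n)=\int\Prob(s\in K_n)\,dV(s)$.
\end{proof}

For a branch $\psi$, define
$\Phi_\psi=\sum_{j<T(\psi)}\phi\circ f^j\circ\psi$. By monotonicity,
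$\|\Phi_\psi\|_K\le T(\psi)\|\phi\|_I$. Put
\[
u(y)=\E\,\Phi_{\psi_0}(y),\qquad (Pv)(y)=\E\,v(\psi_0y).
\]
By Proposition~\ref{prop-regen}, $P$ preserves averages over $K$, and the average
of $u$ is $\E\,\Phi_{\psi_0}(y_1)=\bar T\int\phi\,d\mu=0$. Hence
Lemma~\ref{lem-var} gives $\sup_K|P^nu|\le\var_KP^nu\lesssim2^{-n}$. So
$\chi=\sum_{n\ge0}P^nu$ satisfies $\|\chi\|_K<\infty$ and $\chi-P\chi=u$. The
functions $\Theta_\psi=\Phi_\psi+\chi\circ\psi-\chi$ therefore satisfy
\begin{equation}\label{eq-Theta}
\|\Theta_\psi\|_K\lesssim T(\psi),\qquad
\E\,\Theta_{\psi_0}(y)=0\quad\text{for every }y\in K.
\end{equation}
It follows that $X_k=\Theta_{\psi_k}(y_{k+1})$ is a stationary sequence of reverse
martingale differences in $L^p$. Let $\Sigma$ be the covariance matrix of $X_0$,
and let $M_k=\sum_{i<k}X_i$. By telescoping,
\begin{equation}\label{eq-mart}
\phi_{t_k}(y_0)=M_k+\chi(y_k)-\chi(y_0).
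\end{equation}

\begin{prop}\label{prop-ASIP}
Let $p>2$ and $\beta=p/(4p-4)$. On an extension of the probability space there is
a Brownian motion $W$ with covariance $\Sigma$ such that
$M_k=W(k)+O(k^\lambda)$ almost surely, for every $\lambda>\beta$.
\end{prop}

\begin{prop}\label{prop-CLT}
Let $p=2$. The processes $n^{-1/2}M_{\lfloor nt\rfloor}$, $t\in[0,1]$, converge in
law to a Brownian motion with covariance $\Sigma$.
\end{prop}

Both are deduced from the lemma below. We use the Doob--Burkholder inequality in
the following form: for $q\ge2$ and reverse martingale differences $\xi_i$ in
$\R^d$,
\begin{equation}\label{eq-DB}
\Bigl|\max_{k\le n}\bigl|\textstyle\sum_{i<k}\xi_i\bigr|\Bigr|_q
\le C_{q,d}\bigl(\textstyle\sum_{i<n}|\xi_i|_q^2\bigr)^{1/2}.
\end{equation}
(Read backwards the sums form a martingale, and an initial sum is the difference
of two final sums.)

\begin{lemma}\label{lem-cut}
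Partition the nonnegative integers into finite blocks of consecutive integers. On
an extension of the probability space there are random vectors $X_k'$ such that:
\begin{itemize}
\item[(a)] the families $(X_k')_{k\in\Lambda}$ for distinct blocks $\Lambda$ are
independent, and each has the law of $(X_k)_{k\in\Lambda}$;
\item[(b)] if $[k_0,k_1)$ is a union of $N$ blocks, then
\[
\Bigl|\max_{k_0\le k\le k_1}\bigl|\textstyle\sum_{k_0\le i<k}(X_i-X_i')\bigr|\Bigr|_2
\le C\sqrt N,
\]
where $C$ does not depend on the partition.
\end{itemize}
\end{lemma}

\begin{proof}
For each block $\Lambda$ take a new independent point $z_\Lambda$, uniform on $K$.
If $k\in\Lambda$ and $l=\max\Lambda$, then
$X_k=\Theta_{\psi_k}(\psi_{k+1}\cdots\psi_l\,y_{l+1})$. Define
\[
X_k'=\Theta_{\psi_k}(\psi_{k+1}\cdots\psi_l\,z_\Lambda).
\]
Part (a) holds because $y_{l+1}$ is uniform and independent of the branches in
$\Lambda$.

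By~\eqref{eq-Theta}, the $X_k-X_k'$ are reverse martingale differences for the
$\sigma$-algebras generated by $\psi_k,\psi_{k+1},\dots$ and all the $z_\Lambda$.
Also
\[
|X_k-X_k'|^2\le\var_K\Theta_{\psi_k}\cdot
\var_K(\Theta_{\psi_k}\circ\psi_{k+1}\cdots\psi_l).
\]
Conditioning on $\psi_k$ and using Lemma~\ref{lem-var}, we get
$\E|X_k-X_k'|^2\lesssim2^{-(l-k)}\,\E T_0^2$. The sum of these over a block is
bounded, so (b) follows from~\eqref{eq-DB}.
\end{proof}

\subsection{ASIP along the regeneration times}

We need the following strong approximation theorem for independent vectors.

\begin{thm}[G\"otze \& Zaitsev~\cite{GZ09}; see also {\cite[Theorem~2]{GZ11}}]
\label{thm-GZ}
Let $p\ge2$. Let $Z\in L^p$ be a centred random vector in $\R^d$ whose covariance
matrix has largest eigenvalue $\sigma_1^2$ and smallest eigenvalue $\sigma_d^2>0$.
For every $N$, there is a coupling of independent copies $Z_1,\dots,Z_N$ of $Z$
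with independent centred Gaussian vectors $Y_1,\dots,Y_N$ of the same covariance
such that
\[
\E\max_{j\le N}\Bigl|\sum_{i\le j}(Z_i-Y_i)\Bigr|^p
\le C_{p,d}\,(\sigma_1/\sigma_d)^p\,N\,\E|Z|^p .
\]
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop-ASIP}]
The $X_k$ lie almost surely in the range of $\Sigma$. The case $\Sigma=0$ is
trivial, and otherwise we work in that range. So we may assume that $\Sigma$ is
nonsingular.

For each $r\ge0$, divide $[2^r,2^{r+1})$ into $N=2^{\lfloor2\beta r\rfloor}$
blocks of length $L=2^r/N$. Since $2\beta<1$ and
$\frac12-\beta(1-\frac2p)=\beta$, the length $L$ is an integer and
\begin{equation}\label{eq-balance}
N^{1/2}+N^{1/p}L^{1/2}\lesssim2^{\beta r}.
\end{equation}
Apply Lemma~\ref{lem-cut} to these blocks together with the block $\{0\}$.

For fixed $r$, the $N$ block sums of the $X_k'$ are i.i.d. Their covariance is
exactly $L\Sigma$ by orthogonality, and their $L^p$ norm is $\lesssim L^{1/2}$
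by~\eqref{eq-DB}. The ratio $\sigma_1/\sigma_d$ does not depend on $r$. So
Theorem~\ref{thm-GZ} couples the block sums with Gaussian vectors, with maximal
error $\lesssim N^{1/p}L^{1/2}$ in $L^p$. Realise these Gaussian vectors as
functions of the block sums and of new randomness, independent for each $r$.
Interpolating with independent Brownian bridges gives a Brownian path of duration
$2^r$ and covariance $\Sigma$. By Lemma~\ref{lem-cut}(a) the paths for different
$r$ are independent. Concatenating them after an independent path on $[0,1]$
defines $W$.

Within one block, the largest fluctuation of the partial sums of the $X_k'$ has
$L^p$ norm $\lesssim L^{1/2}$, by~\eqref{eq-DB}. The same holds for $W$. The
maximum of these fluctuations over the $N$ blocks thus has $L^p$ norm
$\lesssim N^{1/p}L^{1/2}$. Together with Lemma~\ref{lem-cut}(b)
and~\eqref{eq-balance}, this shows that
\[
e_r=\max_{2^r\le k\le2^{r+1}}\bigl|(M_k-M_{2^r})-(W(k)-W(2^r))\bigr|
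\]
satisfies $|e_r|_2\lesssim2^{\beta r}$. For $\lambda>\beta$, the series
$\sum_r2^{-\lambda r}e_r$ has finite expectation. Hence $e_r=O(2^{\lambda r})$
almost surely, and summing over $r\le\log_2k$ completes the proof.
\end{proof}

\subsection{CLT along the regeneration times}

\begin{proof}[Proof of Proposition~\ref{prop-CLT}]
Apply Lemma~\ref{lem-cut} with blocks of a fixed length $L$, and let
$M_k'=\sum_{i<k}X_i'$. The blocks are i.i.d.\ and square integrable, and their
sums have covariance $L\Sigma$. By Donsker's theorem,
$n^{-1/2}M'_{\lfloor nt\rfloor}$ converges in law to a Brownian motion with
covariance $\Sigma$, whatever the value of $L$. By Lemma~\ref{lem-cut}(b),
\[
\limsup_{n\to\infty}\,n^{-1/2}\Bigl|\max_{k\le n}|M_k-M_k'|\Bigr|_2\le CL^{-1/2}.
\]
Now let $L\to\infty$.
\end{proof}

\section{Limit theorems for the original map}
\label{sec-orig}

It remains to change the starting measure and the time scale. As
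Korepanov~\cite{K18a} points out, the first change needs an argument in the case
of the ASIP. Here one extra branch suffices. Independently of everything so far,
choose a branch $\psi_*$ and an integer $j_*$ with
\[
\Prob(\psi_*=\psi,\ j_*=j)=\Prob(\psi_0=\psi)/\bar T,\qquad0\le j<T(\psi).
\]
By Proposition~\ref{prop-regen}, the point $x=f^{j_*}\psi_*y_0$ has law $\mu$. So
$\phi_n^*=\phi_n(x)$ has the law of the process $(\phi_n)$. The orbit of $x$
reaches $y_0$ within $T(\psi_*)$ steps. Define $k(n)\le n$ by
$t_{k(n)}\le n<t_{k(n)+1}$. As $\phi$ and $\chi$ are bounded, \eqref{eq-mart}
gives
\begin{equation}\label{eq-lift}
|\phi_n^*-M_{k(n)}|\lesssim T(\psi_*)+T_{k(n)} .
\end{equation}
The $T_k$ are i.i.d.\ and lie in $L^p$. By the Borel--Cantelli lemma, the
right-hand side of~\eqref{eq-lift} is $o(n^{1/p})$ almost surely.

\begin{proof}[Proof of Theorem~\ref{thm-ASIP}]
Let $\lambda>\beta=p/(4p-4)$, and note that $\beta>\max\{1/p,1/4\}$.
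By~\eqref{eq-lift} and Proposition~\ref{prop-ASIP},
\[
\phi_n^*=W(k(n))+O(n^\lambda)\quad\text{a.s.}
\]
Since $2\beta>\frac12$, the law of the iterated logarithm for $t_k$ shows that
almost surely $|k(n)-n/\bar T|\le n^{2\beta}$ for all large $n$. Gaussian tail
bounds and the Borel--Cantelli lemma give
\[
\sup_{t\ge0,\ |t-n/\bar T|\le n^{2\beta}}|W(t)-W(n/\bar T)|
=O\bigl(n^\beta\sqrt{\log n}\,\bigr)\quad\text{a.s.}
\]
Hence $\phi_n^*=W(n/\bar T)+O(n^\lambda)$ almost surely. Finally,
$t\mapsto W(t/\bar T)$ is a Brownian motion with covariance $\Sigma/\bar T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-CLT}]
By~\eqref{eq-lift} with $p=2$, we have
$\max_{j\le n}|\phi_j^*-M_{k(j)}|=o(n^{1/2})$ almost surely. By the strong law of
large numbers, $k(\lfloor nt\rfloor)/n\to t/\bar T$ uniformly on $[0,1]$, almost
surely. The limit in Proposition~\ref{prop-CLT} has continuous paths, so this time
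change may be substituted into it. Thus $n^{-1/2}\phi^*_{\lfloor nt\rfloor}$
converges in law to a Brownian motion with covariance $\Sigma/\bar T$. Linear
interpolation alters the path by $O(n^{-1/2})$.
\end{proof}

\end{document}
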